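\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{Ratios of Dirichlet eigenvalues beyond the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two conjectures of Ashbaugh and Benguria on the ratio
$\la_2/\la_1$ of Dirichlet eigenvalues of domains in the sphere $\sph^n$.
Using a Hadamard--type formula for conformal dilations, we prove the first of
them: in every dimension, the ratio for a geodesic ball is a strictly
increasing function of the radius on the whole interval $(0,\pi)$.

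The second is the Payne--P\'olya--Weinberger inequality at fixed volume, for
domains which need not lie in a hemisphere. We prove it for $n\geqslant3$ and
all volumes above a threshold depending only on $n$. In this range the ball
also maximizes $(\la_2+\dots+\la_{n+1})/\la_1$. The proof rests on a bound for
$\la_2+\dots+\la_{n+1}$ which is linear in the Faber--Krahn deficit and remains
uniform as the domain fills the sphere.
\end{abstract}

\maketitle

\section{Introduction}

Seventy years ago Payne, P\'olya and Weinberger~\cite{PPW} conjectured that the
disk maximizes the ratios $\la_2/\la_1$ and $(\la_2+\la_3)/\la_1$ of Dirichlet
eigenvalues. The statement for $\la_2/\la_1$ was proved in all Euclidean spaces
by Ashbaugh and Benguria~\cite{AB92}, and it has counterparts on the
sphere~\cite{AB01} and in hyperbolic space~\cite{BL}. In curved spaces the
ratio for a ball depends on its radius, so that the size of the comparison ball
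becomes part of the problem.

For a domain $\Omega\subset\sph^n$, let $\Omega^*$ be a geodesic ball of the
same volume. It was shown in~\cite[Theorems 1.3 and 1.4]{AB01} that
$\la_2/\la_1$ increases with the radius for balls of radius at most $\pi/2$,
and that
\begin{equation}\label{ppw}
\frac{\la_2(\Omega)}{\la_1(\Omega)}\leqslant
\frac{\la_2(\Omega^*)}{\la_1(\Omega^*)}
\end{equation}
if $\Omega$ is contained in a hemisphere. The introduction to~\cite{AB01}
raises the conjecture that the restriction to a hemisphere can be dropped from
both statements, and reports that the authors had verified this for the first
one when $n=2$ and $n=3$. Such an extension cannot be taken for granted. In the
closely related Szeg\H{o}--Weinberger problem for the Neumann Laplacian, balls
fail to be optimal at some volumes larger than that of a
hemisphere~\cite{BLMN,HLWZ}.

We first settle the monotonicity conjecture in all dimensions.
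Theorem~\ref{thm:mono} shows, more generally, that the ratio of the lowest
eigenvalues belonging to any two angular momenta is strictly monotone on
$(0,\pi)$, and that this remains true for the conformal Laplacian.

Our main result concerns~\eqref{ppw}. For $n\geqslant 3$ and every domain
occupying at least half of the sphere, we prove in Theorem~\ref{thm:linear}
that
\begin{equation}\label{intro:linear}
\frac{\la_2(\Omega)+\dots+\la_{n+1}(\Omega)}{n}-\la_2(\Omega^*)
\leqslant C_n\big[\la_1(\Omega)-\la_1(\Omega^*)\big],
\end{equation}
where $C_n$ depends only on the dimension. Since the ratio for a ball tends to
infinity as the ball fills the sphere, this yields~\eqref{ppw}, and also its
analogue for $\la_2+\dots+\la_{n+1}$, for all sufficiently large volumes -- see
Theorem~\ref{thm:ppw}. Nothing is assumed about the shape, topology or diameter
of the complement of $\Omega$. As far as we are aware, \eqref{ppw} was not
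previously known in this range. We do not obtain the second conjecture in full,
as our argument covers neither $n=2$ nor the volumes below the threshold.

In Euclidean space, linear estimates for sums of eigenvalues in terms of the
Faber--Krahn deficit are due to Bucur, Lamboley, Nahon and
Prunier~\cite{BLNP}. On the sphere, a sharp quantitative Faber--Krahn
inequality was proved by Allen, Kriventsov and Neumayer~\cite{AKN}. Both works
use free boundary regularity at a fixed volume, whereas the essential point
in~\eqref{intro:linear} is that $C_n$ does not degenerate as the complement
shrinks. We work instead with the level sets of the first eigenfunction, in the
tradition of Talenti~\cite{Ta} and Kohler-Jobin~\cite{KJ}, and apply to each of
them the quantitative isoperimetric inequality of B\"ogelein, Duzaar and
Fusco~\cite{BDF}.

Section~\ref{sec:prelim} collects the notation and the results we quote.
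In Section~\ref{sec:hadamard} we differentiate the eigenvalues of a ball along
conformal dilations and deduce the monotonicity theorem. General domains are
treated in Section~\ref{sec:large}.

\section{Notation and preliminaries}\label{sec:prelim}

We regard $\sph^n$, $n\geqslant2$, as the unit sphere in $\R^{n+1}$, with
position vector $x$. A domain is a connected open set $\Omega$ with
$0<|\Omega|<|\sph^n|$, and $\la_1(\Omega)<\la_2(\Omega)\leqslant\dots$ are its
Dirichlet eigenvalues. Functions in $H^1_0(\Omega)$ are extended by zero. The
Faber--Krahn inequality states that $\la_1(\Omega)\geqslant\la_1(\Omega^*)$,
and among domains with smooth boundary equality holds only for
balls~\cite{Sp}, \cite[Ch.~IV]{Ch}.

Let $B(p,r)$ be the geodesic ball with centre $p$ and radius $r$. We denote its
volume by $V(r)$ and its perimeter by $S(r)=|\sph^{n-1}|\sin^{n-1}r$.
Integration in polar coordinates gives
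\begin{equation}\label{moments}
\int_{B(p,r)}x=b(r)\,p,\qquad
\int_{B(p,r)}xx^T=\alpha(r)I+b(r)\cos r\;pp^T,
\end{equation}
where $\alpha(r)$ is a scalar and $b(r)=S(r)\sin r/n$. We have $b'=S\cos r$,
and $b$ is comparable to $\min\{V,|\sph^n|-V\}$.

For $l=0,1,\dots$, let $\la^{(l)}(r)$ be the lowest eigenvalue of $B(p,r)$ with
angular momentum $l$. The radial factor $v_l$ of the corresponding
eigenfunctions is the positive solution, regular at the origin, of
\begin{equation}\label{radial}
-v''-(n-1)\cot\theta\,v'+\frac{l(l+n-2)}{\sin^2\theta}\,v=\la^{(l)}v
\quad\text{in }(0,r),\qquad v(r)=0.
\end{equation}
We normalize it by $\int_0^rv_l^2\sin^{n-1}\theta\di\theta=1$. The eigenvalue
$\la^{(l)}(r)$ is analytic in $r$ and strictly increasing in $l$. For all
$r\in(0,\pi)$ the ball has $\la_1=\la^{(0)}$ and
$\la_2=\dots=\la_{n+1}=\la^{(1)}$, see~\cite[Lemma 3.1]{AB01}.

We need two further facts. The first is that, for $m\geqslant3$, the first
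eigenvalue of a ball of radius $\pi-\eps$ in $\sph^m$ is asymptotic to a
positive multiple of $\eps^{m-2}$ as $\eps\to0$, see~\cite[Ch.~II]{Ch}
or~\cite[Theorem 5.1]{BF}. By continuity, it is comparable to $\eps^{m-2}$ for
$0<\eps\leqslant2\pi/3$. The second is the spherical version of the strong
quantitative isoperimetric inequality of Fusco and Julin~\cite{FJ}.

\begin{thm}[B\"ogelein, Duzaar and Fusco~\cite{BDF}]\label{thm:bdf}
There is a constant $C$, depending only on $n$, with the following property.
Let $K\subset\sph^n$ have volume $V(r)$, $0<r<\pi$, and smooth boundary
$\Sigma$ with outer unit normal $\nu$. Then there is a point $p\in\sph^n$ such
that the distance $\theta$ to $p$ satisfies
\[
\frac12\int_\Sigma|\nu-\nabla\theta|^2\leqslant C\big[\,|\Sigma|-S(r)\big].
\]
\end{thm}

\section{A Hadamard-type formula for conformal dilations}\label{sec:hadamard}

Borisov and Freitas~\cite[Lemma 3.1]{BF} differentiate the first eigenvalue of
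a geodesic ball by using a dilated eigenfunction as a trial function on both
larger and smaller balls. We use this device with the dilation of geodesic
distance replaced by that of the stereographic radius, a scaling also employed
in~\cite{LL,Ha}. The natural quantities are then the eigenvalues of the
conformal Laplacian and their logarithmic derivatives,
\[
\Lambda_l(r)=\la^{(l)}(r)+\frac{n(n-2)}4,\qquad
Q_l(r)=-\sin r\,\frac{\Lambda_l'(r)}{\Lambda_l(r)} .
\]

\begin{lemma}\label{lem:hadamard}
For every $l\geqslant0$ and $r\in(0,\pi)$,
\[
Q_l(r)=2\int_0^r\cos\theta\;v_l^2\sin^{n-1}\theta\di\theta
=\frac{\sin^n r\;[v_l'(r)]^2}{\Lambda_l(r)}>0 .
\]
\end{lemma}

\begin{proof}
Put $s=\log\tan(\theta/2)$, $s_0=\log\tan(r/2)$ and
$y_l=v_l\sin^{(n-2)/2}\theta$. With $\mu_l=l+(n-2)/2$ and
$\rho(s)=\sech^2s=\sin^2\theta$, problem~\eqref{radial} becomes
\begin{equation}\label{cyl}
-y_l''+\mu_l^2y_l=\Lambda_l\,\rho\,y_l\quad\text{in }(-\infty,s_0),\qquad
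y_l(s_0)=0,
\end{equation}
and $\int\rho y_l^2\di s=1$. As $s\to-\infty$ the function $y_l$ stays bounded,
while $y_l'$ and $\mu_ly_l$ tend to zero. Note that $\rho'=2\rho\cos\theta$ and
$\mathrm{d}r/\mathrm{d}s_0=\sin r$.

Regard $\Lambda_l$ as a function of $s_0$. Taking $y_l(\cdot-h)$ as a trial
function on $(-\infty,s_0+h)$ gives
\[
\Lambda_l(s_0+h)\int_{-\infty}^{s_0}\rho(s+h)\,y_l^2(s)\di s
\leqslant\Lambda_l(s_0)
\]
for $h$ of either sign, with equality at $h=0$. The left-hand side thus has
zero derivative at $h=0$, which means that $Q_l=\int\rho'y_l^2\di s$. This is
the first identity. Multiplying~\eqref{cyl} by $2y_l'$ and integrating, we find
$[y_l'(s_0)]^2=\Lambda_l\int\rho'y_l^2\di s$, which is the second.
\end{proof}

\subsection{Application of Lemma~\ref{lem:hadamard} to eigenvalue ratios}

Beyond the hemisphere the quotient $v_1/v_0$ need not be monotone. We get
around this by playing the two expressions for $Q_l$ against each other.

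\begin{thm}\label{thm:mono}
Let $n\geqslant2$, $0\leqslant k<l$ and $0\leqslant c\leqslant n(n-2)/4$. Then
\[
\frac{\mathrm d}{\mathrm dr}\,\frac{\la^{(l)}(r)+c}{\la^{(k)}(r)+c}>0
\qquad\text{for all }r\in(0,\pi).
\]
In particular, the ratio $\la_2/\la_1$ of a geodesic ball in $\sph^n$ is a
strictly increasing function of its radius on $(0,\pi)$.
\end{thm}

\begin{proof}
We first show that $Q_l<Q_k$. Let $z=y_l/y_k$. The Wronskian
$W=y_ky_l'-y_ly_k'=y_k^2z'$ vanishes at $-\infty$ and at $s_0$, and
\[
W'=\big[\mu_l^2-\mu_k^2-(\Lambda_l-\Lambda_k)\sech^2s\big]\,y_ky_l .
\]
The bracket is positive near $-\infty$, decreasing for $s<0$ and increasing for
$s>0$. Hence $W$ increases, then decreases, and then possibly increases again.
In view of its end values, $W$ is either positive throughout or changes sign
once, from positive to negative. So $z$ increases and then possibly decreases.

Suppose that $Q_l\geqslant Q_k$. The second expression in
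Lemma~\ref{lem:hadamard} gives
\[
\lim_{s\to s_0}z^2(s)=\frac{[y_l'(s_0)]^2}{[y_k'(s_0)]^2}
=\frac{\Lambda_lQ_l}{\Lambda_kQ_k}>1,
\]
so that $z>1$ wherever $z$ decreases. Since $v_k$ and $v_l$ have the same norm,
there is $\theta_1\in(0,r)$ such that $v_l<v_k$ on $(0,\theta_1)$ and $v_l>v_k$
on $(\theta_1,r)$. The first expression now gives
\[
Q_l-Q_k=2\int_0^r(\cos\theta-\cos\theta_1)(v_l^2-v_k^2)
\sin^{n-1}\theta\di\theta<0,
\]
a contradiction. Thus $0<Q_l<Q_k$. To conclude, observe that
\[
-\sin r\,\frac{\mathrm d}{\mathrm dr}\log\big(\la^{(l)}+c\big)
=Q_l\left[1+\frac{n(n-2)/4-c}{\la^{(l)}+c}\right],
\]
where the last factor is positive and nonincreasing in $l$.
\end{proof}

\section{Eigenvalue ratios for domains of large volume}\label{sec:large}

We now turn to arbitrary domains, and assume from here on that $n\geqslant3$.
The two results of this section are the following.

\begin{thm}\label{thm:linear}
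For each $n\geqslant3$ there is a constant $C_n$ such that every domain
$\Omega\subset\sph^n$ with $|\Omega|\geqslant|\sph^n|/2$ satisfies
\begin{equation}\label{linear}
\frac1n\sum_{k=2}^{n+1}\la_k(\Omega)\leqslant
\la_2(\Omega^*)+C_n\big[\la_1(\Omega)-\la_1(\Omega^*)\big].
\end{equation}
\end{thm}

\begin{thm}\label{thm:ppw}
For each $n\geqslant3$ there is a number $V_n<|\sph^n|$ such that every domain
$\Omega\subset\sph^n$ with $|\Omega|>V_n$ satisfies
\[
\frac{\la_2(\Omega)}{\la_1(\Omega)}\leqslant
\frac{\la_2(\Omega)+\dots+\la_{n+1}(\Omega)}{n\,\la_1(\Omega)}\leqslant
\frac{\la_2(\Omega^*)}{\la_1(\Omega^*)} .
\]
If $\Omega$ has smooth boundary, the second inequality is an equality if and
only if $\Omega$ is a geodesic ball.
\end{thm}

\begin{rem}
We do not compute $C_n$ or $V_n$, which depend on the constant in
Theorem~\ref{thm:bdf}. The hypothesis $n\geqslant3$ is used in the Hardy
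inequality in Lemma~\ref{lem:centre} and in the estimate~\eqref{gammaprime}.
\end{rem}

Our trial functions will be products of linear functions with a suitable
function of the first eigenfunction. Their Rayleigh quotients involve only low
moments of the level sets, and we shall show that the relevant combination of
these moments differs from its value for a ball by a quantity which is linear
in the deficit. Throughout, $C$ denotes positive constants depending only on
$n$, and $f\asymp g$ means that $g/C\leqslant f\leqslant Cg$.

We begin with a rough bound, which is enough when the deficit is not small.

\begin{lemma}\label{lem:rough}
Every domain satisfies $\la_{n+1}(\Omega)\leqslant n+(2n+6)\la_1(\Omega)$.
\end{lemma}

\begin{proof}
Let $u$ be a normalized first eigenfunction and $\la=\la_1(\Omega)$. For a unit
vector $a$, put $\xi=a\cdot x$ and $X=\int\xi^2u^2$. Since $\Delta\xi=-n\xi$
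and $|\nabla\xi|^2=1-\xi^2$, integration by parts gives
\[
\int|\nabla(\xi u)|^2=nX+\int\xi^2|\nabla u|^2=\la X+1-X
\]
and
\[
1-(n+1)X=-2\int\xi u\,\nabla\xi\cdot\nabla u\leqslant2\sqrt{\la X}
\leqslant\tfrac12+2\la X .
\]
Thus $1/X\leqslant2n+2+4\la$, and the Rayleigh quotient of $\xi u$ is at most
$\min\{n+\la/X,\ \la+1/X\}$. Using the first entry if $\la\leqslant1$ and the
second otherwise, we bound it by $n+(2n+6)\la$. The lemma follows, because
$\xi u$ is orthogonal to $u$ for all $a$ in a subspace of dimension $n$.
\end{proof}

The next lemma will be applied to a single level set, with $h$ the length of
the gradient. For a measure $\sigma$ we write $\sigma(f)=\int f\di\sigma$.

\begin{lemma}\label{lem:level}
Let $K\subset\sph^n$ have volume $V(r)$, $0<r<\pi$, and smooth boundary
$\Sigma$. Let $h$ be a positive continuous function on $\Sigma$, and put
\[
F=\int_\Sigma h,\qquad J=\int_\Sigma\frac1h,\qquad
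d=1-\frac{S^2(r)}{FJ}.
\]
Let $\pi_1$ and $\pi_2$ be the probability measures on $\Sigma$ with densities
$h/F$ and $1/(Jh)$. Then $0\leqslant d<1$, and there is a point $p\in\sph^n$
with the following property. If $B=B(p,r)$, $\pi_0$ is the uniform probability
measure on $\partial B$, and
\[
\sigma_1=\pi_1-\pi_0,\qquad\sigma_2=\pi_2-\pi_0,\qquad
\sigma_3=\frac{\one_K-\one_B}{b(r)}\di x,
\]
then, for $j=1,2,3$ and all $f\in C^1(\sph^n)$,
\begin{equation}\label{level}
|\sigma_j(f)|\leqslant C\sqrt d\,\|f\|_{C^1},\qquad
\big|\sigma_j\big((p\cdot x)^2\big)\big|\leqslant Cd .
\end{equation}
\end{lemma}

\begin{proof}
Write $S=S(r)$ and $b=b(r)$. The isoperimetric and Cauchy--Schwarz inequalities
give $S\leqslant|\Sigma|\leqslant\sqrt{FJ}$, so $0\leqslant d<1$. The measures
$\sigma_j$ have total variation at most $C$, and we may therefore assume that
$d\leqslant1/2$. Then $|\Sigma|\leqslant(1+d)S$.

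Take $p$ and $\theta$ from Theorem~\ref{thm:bdf}. As
$\Delta\theta=(n-1)\cot\theta$ and $|K|=|B|$, the divergence theorem gives
\begin{equation}\label{a}
a:=\int_{K\triangle B}|\cot\theta-\cot r|
=\frac1{n-1}\Big(S-\int_\Sigma\nu\cdot\nabla\theta\Big)\leqslant CSd .
\end{equation}
We shall also use the inequality
\begin{equation}\label{cot}
|\theta-r|\leqslant\pi\sin r\,|\cot\theta-\cot r|
=\pi\,\frac{\sin|\theta-r|}{\sin\theta}.
\end{equation}
It is clear if $|\theta-r|\leqslant\pi/2$. Otherwise
$\pi/2<|\theta-r|<\max\{\theta,\pi-\theta\}$, and so
$\sin|\theta-r|\geqslant\sin\theta$.

By~\eqref{a} and~\eqref{cot} we have
$\int_{K\triangle B}|\theta-r|\leqslant Cbd$, which proves the second estimate
for $\sigma_3$. For $0<\eta\leqslant1/2$ the band
$|\theta-r|\leqslant\eta\sin r$ has volume at most $C\eta b$, and outside it
$|\cot\theta-\cot r|\geqslant4\eta/(9\sin r)$. Hence
$|K\triangle B|\leqslant Cb(\eta+d/\eta)$, and optimizing in $\eta$ we get
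\begin{equation}\label{asym}
|K\triangle B|\leqslant Cb\sqrt d .
\end{equation}
This proves the first estimate for $\sigma_3$.

Let $\tau$ be the signed measure on $\Sigma$ with density
$\nu\cdot\nabla\theta/S$. By the divergence theorem,
\[
\tau(f)-\pi_0(f)=\frac1S\int
\big[\partial_\theta f+(n-1)f\cot\theta\big](\one_K-\one_B).
\]
It follows from~\eqref{a} and~\eqref{asym} that
\begin{equation}\label{tau1}
|\tau(f)-\pi_0(f)|\leqslant
\frac CS\Big(\frac{|K\triangle B|}{\sin r}+a\Big)\|f\|_{C^1}
\leqslant C\sqrt d\,\|f\|_{C^1}.
\end{equation}
Put $\varphi=\cos^2\theta-\cos^2r$. If $f$ is $\varphi$ or $\varphi^2$, then
$\pi_0(f)=0$ and, by~\eqref{cot}, the expression in square brackets differs
from its value at $\theta=r$ by at most $C|\cot\theta-\cot r|$. Constants
integrate to zero against $\one_K-\one_B$, and thus
\begin{equation}\label{tau2}
|\tau(\varphi)|+|\tau(\varphi^2)|\leqslant Ca/S\leqslant Cd .
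\end{equation}

It remains to compare $\tau$ with $\pi_j$, $j=1,2$. The density $\varrho_j$ of
$\pi_j$ satisfies $\int_\Sigma1/\varrho_j=FJ$, so that by~\eqref{a}
\[
\int_\Sigma\frac1{\varrho_j}
\Big(\varrho_j-\frac{\nu\cdot\nabla\theta}S\Big)^2
\leqslant1-\frac2S\int_\Sigma\nu\cdot\nabla\theta+\frac{FJ}{S^2}
=\frac{2(n-1)a}S+\frac d{1-d}\leqslant Cd .
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{tau3}
|\pi_j(f)-\tau(f)|\leqslant C\sqrt{d\,\pi_j(f^2)} .
\end{equation}
Together with~\eqref{tau1}, this is the first estimate for $\sigma_j$. Taking
$f=\varphi^2$ and using~\eqref{tau2} and $|\varphi|\leqslant1$, we find
$\pi_j(\varphi^2)\leqslant Cd+C\sqrt{d\,\pi_j(\varphi^2)}$, whence
$\pi_j(\varphi^2)\leqslant Cd$. Finally, \eqref{tau3} with $f=\varphi$
and~\eqref{tau2} give $|\pi_j(\varphi)|\leqslant Cd$, which is the second
estimate.
\end{proof}

Until the end of Lemma~\ref{lem:trial}, $\Omega$ is a domain with smooth
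boundary whose complement has volume $V(\eps)$, where $0<\eps\leqslant2\pi/3$.
We write
\[
\la=\la_1(\Omega),\qquad\la_*=\la_1(\Omega^*),\qquad
\delta=\frac\la{\la_*}-1,
\]
and assume that $\delta\leqslant1$. By Section~\ref{sec:prelim}, we then have
$\la\asymp\eps^{n-2}$, and in particular $\la\leqslant C$. Let $u$ be the
positive first eigenfunction with $\int u^2=1$. The Dirichlet heat kernel is
dominated by that of the sphere, and so $u\leqslant C$.

We label the level sets of $u$ by their volume radius. For $\eps\leqslant r<\pi$
define $t(r)$ and $K_r=\{u\leqslant t(r)\}\subset\sph^n$ by $|K_r|=V(r)$. Since
$u$ is analytic and nonconstant in $\Omega$, its critical points form a null
set. By the coarea formula, $t\mapsto|\{u\leqslant t\}|$ is absolutely
continuous with almost everywhere positive derivative on $[0,\max u]$. Hence
$t(r)$ and its inverse are absolutely continuous. For almost every $r$ the
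value $t(r)$ is regular, and we apply Lemma~\ref{lem:level} to $K_r$ with
$h=|\nabla u|$. The objects $F$, $J$, $d$, $p$ and $\pi_j$ now depend on $r$.
Integrating the equation for $u$ over $\{u>t(r)\}$ and using the coarea
formula, we obtain
\begin{equation}\label{flux}
F(r)=\la\int_r^\pi t(s)S(s)\di s,\qquad t'=\frac SJ=(1-d)\frac FS .
\end{equation}
The mean of $u$ over $\{u>t(r)\}$ is at most $C$. It is also at least the mean
of $u$ over $\sph^n$, which is bounded below because $\int u\geqslant1/\max u$.
Therefore
\begin{equation}\label{weight}
F\asymp\la\big(|\sph^n|-V\big),\qquad
w:=\frac{F^2}S\asymp\la^2r^{1-n}(\pi-r)^{n+1}.
\end{equation}

\begin{lemma}\label{lem:deficit}
We have $\int_\eps^\pi wd\di r\leqslant\la\delta$ and
$\int_\eps^\pi w\di r\leqslant2\la$.
\end{lemma}

\begin{proof}
Let $U(r)=\int_\eps^rF/S$. As a function of the distance to a point, $U$
belongs to $H_0^1$ of a ball congruent to $\Omega^*$, and its Dirichlet
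integral is $\mathcal E=\int_\eps^\pi w\di r$. Integrating by parts, and
using~\eqref{flux} and $\int_\eps^\pi t^2S\di r=1$, we get
\[
\mathcal E=\int_\eps^\pi FU'\di r=\la\int_\eps^\pi tUS\di r
\leqslant\la\Big(\int_\eps^\pi U^2S\di r\Big)^{1/2}
\leqslant\la\sqrt{\mathcal E/\la_*}.
\]
Thus $\mathcal E\leqslant\la(1+\delta)$. On the other hand,
\[
\la=\int|\nabla u|^2=\int_\eps^\pi Ft'\di r=\int_\eps^\pi(1-d)w\di r,
\]
and the lemma follows by subtraction.
\end{proof}

Each level set has its own centre $p(r)$. We next show that one centre will do
for all of them. Let
\[
Y(r)=\frac1{b(r)}\int_{K_r}x .
\]
This function is bounded and locally absolutely continuous on $[\eps,\pi)$.
By~\eqref{moments} and~\eqref{level},
\begin{equation}\label{Yp}
|Y-p|\leqslant C\sqrt d .
\end{equation}

\begin{lemma}\label{lem:centre}
There is a point $q\in\sph^n$ such that $e(r):=d(r)+|Y(r)-q|^2$ satisfies
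\[
\int_\eps^\pi we\di r\leqslant C\la\delta,\qquad
\int_\eps^\pi w\sqrt e\di r\leqslant C\la\sqrt\delta .
\]
\end{lemma}

\begin{proof}
The coarea formula gives $(bY)'=S\,\pi_2(x)$, that is,
\[
Y'=\frac n{\sin r}\big[\pi_2(x)-Y\cos r\big].
\]
Since $\pi_0(x)=p\cos r$, we deduce from~\eqref{level} and~\eqref{Yp} that
$|Y'|\leqslant C\sqrt d/\sin r$. As $n\geqslant3$, it follows
from~\eqref{weight} that $\int_r^\pi w\leqslant Cw(r)\sin r$. With
$Y_0=Y(\eps)$, an integration by parts therefore yields
\[
\int_\eps^\pi w|Y-Y_0|^2\di r
=2\int_\eps^\pi\Big(\int_r^\pi w\Big)(Y-Y_0)\cdot Y'\di r
\leqslant C\int_\eps^\pi w|Y-Y_0|\sqrt d\di r .
\]
Hence $\int w|Y-Y_0|^2\leqslant C\int wd\leqslant C\la\delta$. Let $q$ be a
point of $\sph^n$ nearest to $Y_0$. Then $|Y_0-q|\leqslant|Y_0-p(r)|$, and
\eqref{Yp} gives $|Y-q|\leqslant2|Y-Y_0|+C\sqrt d$. This proves the first
estimate. The second follows from it by the Cauchy--Schwarz inequality and
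Lemma~\ref{lem:deficit}.
\end{proof}

From now on $\theta$ is the distance to $q$. We choose coordinates in which $q$
is the last basis vector, and put $\bar x=(x_1,\dots,x_n)^T$. The $n\times n$
matrices
\[
E_1(r)=\pi_1(\bar x\bar x^T)-\frac{\sin^2r}n\,I,\qquad
E_3(r)=\frac1{b(r)}\Big(\int_{K_r}\bar x\bar x^T
-\int_{B(q,r)}\bar x\bar x^T\Big)
\]
satisfy, for almost every $r$,
\begin{equation}\label{E}
|E_j|\leqslant C\sqrt e,\qquad|\tr E_j|\leqslant Ce\qquad(j=1,3).
\end{equation}
Indeed, by rotational symmetry and~\eqref{moments}, $E_j$ is the upper left
block of the traceless matrix
\[
\widehat E_j=\sigma_j(xx^T)+\beta_j\,(pp^T-qq^T),\qquad
\beta_1=\cos^2r-\frac{\sin^2r}n,\quad\beta_3=\cos r .
\]
We have $|p-q|\leqslant C\sqrt e$ by~\eqref{Yp}, so the first estimate follows
from~\eqref{level}. For the second, note that
\[
|\tr E_j|=|q^T\widehat E_jq|\leqslant
\big|\sigma_j\big((p\cdot x)^2\big)\big|
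+2|\sigma_j(xx^T)|\,|p-q|+|p-q|^2\leqslant Ce .
\]

We can now construct the trial functions. Take $\Omega^*=\{\theta>\eps\}$, and
let $\kappa>0$ and $\gamma$ be the first eigenvalue and eigenfunction of the
ball of the same radius in $\sph^{n+2}$, so that
\[
-(\sin^{n+1}\theta\;\gamma')'=\kappa\sin^{n+1}\theta\;\gamma
\quad\text{in }(\eps,\pi),\qquad\gamma(\eps)=0,\quad\gamma(\pi)=1 .
\]
The functions $x_i\gamma(\theta)$, $1\leqslant i\leqslant n$, are
eigenfunctions of $\Omega^*$ with eigenvalue $n+\kappa$, angular momentum one
and positive radial factor. Therefore
\begin{equation}\label{kappa}
\la_2(\Omega^*)=n+\kappa,\qquad\kappa\leqslant C\eps^n\leqslant C\la .
\end{equation}
Integrating the equation for $\gamma$ from $r$ to $\pi$ shows that $\gamma$ is
increasing. Together with~\eqref{weight} and $\la\asymp\eps^{n-2}$, it also
gives
\begin{equation}\label{gammaprime}
0\leqslant\gamma'(r)\leqslant C\,\frac{\eps^n(\pi-r)}{r^{n+1}}
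\leqslant C\,\frac{\la(\pi-r)}{r^{n-1}}\leqslant C\,\frac{F(r)}{S(r)} .
\end{equation}
In particular $\gamma\geqslant1/2$ on a neighbourhood of $\pi$ which does not
depend on $\eps$, and so
\[
N_0:=\frac1n\int_\eps^\pi\gamma^2\sin^2r\;S\di r\asymp1 .
\]

Define
\[
g(r)=\int_\eps^r\big(1-d(s)\big)\gamma'(s)\di s,
\]
and let $G$ be the function on $\sph^n$ which equals $g(r)$ where $u=t(r)$.
By~\eqref{flux} and~\eqref{gammaprime} the quotient $g'/t'=\gamma'S/F$ is
bounded. Thus $G$ is a Lipschitz function of $u$ vanishing where $u$ does, and
$G\in H_0^1(\Omega)$. The trial functions are $x_1G,\dots,x_nG$, and we need
the quantities
\[
N=\int\bar x\bar x^TG^2,\qquad D=\int\bar x\bar x^T|\nabla G|^2,\qquad
m=\int\bar x\,Gu .
\]

\begin{lemma}\label{lem:trial}
We have
\[
|N-N_0I|\leqslant C\sqrt\delta,\qquad|D-\kappa N|\leqslant C\la\sqrt\delta,
\qquad|\tr(D-\kappa N)|+|m|^2\leqslant C\la\delta .
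\]
\end{lemma}

\begin{proof}
The equation for $\gamma$ gives
$\int_\eps^\pi(\gamma')^2\sin^2r\,S\di r=n\kappa N_0$. By the coarea formula
and~\eqref{flux},
$D=\int_\eps^\pi(1-d)(\gamma')^2S\,\pi_1(\bar x\bar x^T)\di r$. Hence
\[
D-\kappa N_0I=\int_\eps^\pi(\gamma')^2S
\Big[(1-d)E_1-d\,\frac{\sin^2r}n\,I\Big]\di r .
\]
Here $(\gamma')^2S\leqslant Cw$ by~\eqref{gammaprime}, so that~\eqref{E} and
Lemma~\ref{lem:centre} yield
\begin{equation}\label{D}
|D-\kappa N_0I|\leqslant C\la\sqrt\delta,\qquad
|\tr(D-\kappa N_0I)|\leqslant C\la\delta .
\end{equation}

Next, $G^2=\int_\eps^\pi(g^2)'(1-\one_{K_r})\di r$, and the same formula holds
for $g^2(\theta)$ with $B(q,r)$ in place of $K_r$. Consequently
\[
N-N_0I=-\int_\eps^\pi(g^2)'\,b\,E_3\di r
-\frac1n\Big(\int_\eps^\pi(\gamma^2-g^2)\sin^2r\;S\di r\Big)I .
\]
We have $0\leqslant g\leqslant\gamma\leqslant1$ and
$b\leqslant C(|\sph^n|-V)\leqslant CF/\la$. By~\eqref{gammaprime}, this gives
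$0\leqslant(g^2)'b\leqslant Cw/\la$ and
\[
0\leqslant\int_\eps^\pi(\gamma^2-g^2)S\di r
\leqslant2\int_\eps^\pi d\,\gamma'\,\big(|\sph^n|-V\big)\di r
\leqslant\frac C\la\int_\eps^\pi wd\di r\leqslant C\delta .
\]
Using~\eqref{E} and Lemma~\ref{lem:centre} again, we find
\begin{equation}\label{N}
|N-N_0I|\leqslant C\sqrt\delta,\qquad|\tr(N-N_0I)|\leqslant C\delta .
\end{equation}
The estimates for $D-\kappa N$ follow from~\eqref{D}, \eqref{N} and
$\kappa\leqslant C\la$.

Finally, since $\int_{\sph^n}\bar x=0$, the same decomposition of $Gu$ gives
$m=-\int_\eps^\pi(gt)'\,b\,\bar Y\di r$, where $\bar Y$ consists of the first
$n$ components of $Y$. We have $|\bar Y|\leqslant|Y-q|\leqslant\sqrt e$ and
$0\leqslant(gt)'\leqslant CF/S$. Therefore
\[
|m|^2\leqslant C\int_\eps^\pi we\di r\int_\eps^\pi\frac{b^2}S\di r
\leqslant C\la\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
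Every domain can be exhausted by domains with smooth boundary, and volumes and
Dirichlet eigenvalues converge along an exhaustion. It is thus enough to
prove~\eqref{linear} for smooth domains with $\eps\leqslant2\pi/3$. Let
$\delta_0\in(0,1]$ be a constant depending only on $n$, to be fixed below.

If $\delta\geqslant\delta_0$, then $\la\leqslant(1+1/\delta_0)(\la-\la_*)$.
Since $\la_2(\Omega^*)>n$, inequality~\eqref{linear} follows from
Lemma~\ref{lem:rough}.

Suppose that $\delta<\delta_0$. The functions $\psi_i=x_iG-m_iu$,
$1\leqslant i\leqslant n$, belong to $H_0^1(\Omega)$, are orthogonal to $u$,
and have Gram matrix $\widetilde N=N-mm^T$. From $\Delta x_i=-nx_i$ and the
equation for $u$ we get
\[
\Big(\int\nabla\psi_i\cdot\nabla\psi_j\Big)_{i,j}
=D+nN-\la\,mm^T=\la_2(\Omega^*)\,\widetilde N+A,
\]
where, by~\eqref{kappa}, $A=D-\kappa N+(n+\kappa-\la)\,mm^T$. As $\la$ and
$\kappa$ are bounded, Lemma~\ref{lem:trial} gives
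\[
|\widetilde N-N_0I|\leqslant C\sqrt\delta,\qquad
|A|\leqslant C\la\sqrt\delta,\qquad|\tr A|\leqslant C\la\delta .
\]
Since $N_0\asymp1$, we may fix $\delta_0$ so small that
$\widetilde N\geqslant N_0I/2$. The $\psi_i$ are then linearly independent. By
the min--max principle, the $n$ Ritz values of their span, in increasing order,
are upper bounds for $\la_2(\Omega),\dots,\la_{n+1}(\Omega)$. Summing, we
obtain
\begin{align*}
\sum_{k=2}^{n+1}\la_k(\Omega)-n\la_2(\Omega^*)
&\leqslant\tr(\widetilde N^{-1}A)\\
&\leqslant\frac{\tr A}{N_0}+C\,|\widetilde N-N_0I|\,|A|
\leqslant C\la\delta .
\end{align*}
This proves~\eqref{linear}, because
$\la\delta=(1+\delta)(\la-\la_*)\leqslant2(\la-\la_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ppw}]
Let $R=\la_2(\Omega^*)/\la_1(\Omega^*)$. Dividing~\eqref{linear} by
$\la_1(\Omega)$ gives
\[
\frac{\la_2(\Omega)+\dots+\la_{n+1}(\Omega)}{n\,\la_1(\Omega)}
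\leqslant R-(R-C_n)\Big[1-\frac{\la_1(\Omega^*)}{\la_1(\Omega)}\Big].
\]
By Theorem~\ref{thm:mono}, $R$ is an increasing function of $|\Omega|$. It
tends to infinity as $|\Omega|\to|\sph^n|$, since $\la_2(\Omega^*)>n$ and
$\la_1(\Omega^*)\to0$. Let $V_n$ be the least volume, not smaller than
$|\sph^n|/2$, at which $R\geqslant C_n$. For $|\Omega|>V_n$ we have $R>C_n$,
and the required inequality follows from the Faber--Krahn inequality. Equality
forces $\la_1(\Omega)=\la_1(\Omega^*)$, so that $\Omega$ is a ball if its
boundary is smooth. Conversely, balls give equality because for them
$\la_2=\dots=\la_{n+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN} M. Allen, D. Kriventsov and R. Neumayer, Sharp quantitative
Faber--Krahn inequalities and the Alt--Caffarelli--Friedman monotonicity
formula, \emph{Ars Inven. Anal.} (2023).

\bibitem{AB92} M. S. Ashbaugh and R. D. Benguria, A sharp bound for the ratio
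of the first two eigenvalues of Dirichlet Laplacians and extensions,
\emph{Ann. of Math.} \textbf{135} (1992), 601--628.

\bibitem{AB01} M. S. Ashbaugh and R. D. Benguria, A sharp bound for the ratio
of the first two Dirichlet eigenvalues of a domain in a hemisphere of $\sph^n$,
\emph{Trans. Amer. Math. Soc.} \textbf{353} (2001), 1055--1087.

\bibitem{BL} R. D. Benguria and H. Linde, A second eigenvalue bound for the
Dirichlet Laplacian in hyperbolic space, \emph{Duke Math. J.} \textbf{140}
(2007), 245--279.

\bibitem{BDF} V. B\"ogelein, F. Duzaar and N. Fusco, A quantitative
isoperimetric inequality on the sphere, \emph{Adv. Calc. Var.} \textbf{10}
(2017), 223--265.

\bibitem{BF} D. Borisov and P. Freitas, The spectrum of geodesic balls on
spherically symmetric manifolds, \emph{Comm. Anal. Geom.} \textbf{25} (2017),
507--544; arXiv:1603.02399.

\bibitem{BLNP} D. Bucur, J. Lamboley, M. Nahon and R. Prunier, Sharp
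quantitative stability of the Dirichlet spectrum near the ball,
arXiv:2304.10916.

\bibitem{BLMN} D. Bucur, R. S. Laugesen, E. Martinet and M. Nahon, Spherical
caps do not always maximize Neumann eigenvalues on the sphere,
\emph{Geom. Funct. Anal.} \textbf{35} (2025), 1313--1345.

\bibitem{Ch} I. Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic
Press, Orlando, 1984.

\bibitem{FJ} N. Fusco and V. Julin, A strong form of the quantitative
isoperimetric inequality, \emph{Calc. Var. Partial Differential Equations}
\textbf{50} (2014), 925--937.

\bibitem{Ha} S. Harman, Scaling inequalities and limits for Robin and Dirichlet
eigenvalues, arXiv:2409.03050.

\bibitem{HLWZ} H. Hu, M. Liu, Q. Wu and W. Zou, Sharp harmonic-mean bounds for
Neumann eigenvalues on Riemannian surfaces and counterexamples to geodesic ball
optimality on higher-dimensional spheres, arXiv:2609.35360.

\bibitem{KJ} M.-Th. Kohler-Jobin, Une m\'ethode de comparaison
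isop\'erim\'etrique de fonctionnelles de domaines de la physique
math\'ematique I, \emph{Z. Angew. Math. Phys.} \textbf{29} (1978), 757--766.

\bibitem{LL} J. J. Langford and R. S. Laugesen, Scaling inequalities for
spherical and hyperbolic eigenvalues, \emph{J. Spectr. Theory} \textbf{13}
(2023), 263--296.

\bibitem{PPW} L. E. Payne, G. P\'olya and H. F. Weinberger, On the ratio of
consecutive eigenvalues, \emph{J. Math. and Phys.} \textbf{35} (1956),
289--298.

\bibitem{Sp} E. Sperner, Zur Symmetrisierung von Funktionen auf Sph\"aren,
\emph{Math. Z.} \textbf{134} (1973), 317--327.

\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{3} (1976), 697--718.

\end{thebibliography}

\end{document}
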